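\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}


\begin{document}
\title{Braid monodromy of fewnomials from a single real pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\{0,\dots,d\}$ be a set containing $0$ and $d$, with $\gcd(A)=1$. A theorem of Esterov and Lang states that every braid on $d$ strands in $\C^\star$ is traced by the roots of a loop of polynomials with exponents in $A$. Their proof combines tropical geometry with a Euclidean algorithm in the braid group.

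We give a short elementary proof. As $t$ increases from $0$, the first collision among the roots of $1+x^d-t\sum_{a\in A\setminus\{0,d\}}x^a$ involves exactly two roots, and a fixed sector separates these two from all the others. Turning around this collision gives a standard half-twist. Together with a rotation, it generates the braid group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Braid monodromy of sparse polynomials}
When a polynomial of degree $d$ moves along a loop and its roots stay distinct, these roots trace a braid. If all the coefficients may vary, every braid arises, because any $d$ points are the roots of a unique monic polynomial. If only a few prescribed monomials are allowed, the roots can no longer be moved independently, and one may ask which braids remain.

The question belongs to the study of fundamental groups of discriminant complements, see \cite{DL}. For trinomials, the fundamental group itself was computed by Libgober \cite{Lib}. Esterov and Lang determined the group of braids for an arbitrary set of monomials in \cite{EL21}. In \cite{EL26}, they extended the result to polynomials whose coefficients are generic polynomials in auxiliary parameters. The purpose of this note is to give a simpler proof of the main theorem of \cite{EL21}.

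\subsection{Main results}
Fix $d\geqslant 1$ and a \emph{support} $A$ with $\{0,d\}\subset A\subset\{0,\dots,d\}$. The support is \emph{reduced} if $\gcd(A)=1$. Write $\cC_A$ for the space of polynomials $\sum_{a\in A}c_ax^a$ having $d$ distinct roots in $\C^\star$. It is Zariski-open in $\C^A$, hence connected, and we base it at $1+x^d$.

Let $C(Y,n)$ be the space of $n$-element subsets of $Y$, and consider the braid groups $B_d^\star:=\pi_1\big(C(\C^\star,d)\big)$ and $B_d:=\pi_1\big(C(\C,d)\big)$. Taking roots defines the \emph{braid monodromy maps}
\[ \mu_A^\star:\pi_1(\cC_A)\rightarrow B_d^\star \qquad\text{and}\qquad \mu_A:\pi_1(\cC_A)\rightarrow B_d. \]

\begin{Theorem}[{\cite[Theorem 1]{EL21}}]\label{thm:main}
If $A$ is reduced, then $\mu_A^\star$ is surjective.
\end{Theorem}

Any other support has the form $kA$ with $A$ reduced and $k\geqslant2$. The substitution $p(x)\mapsto p(x^k)$ identifies $\cC_A$ with $\cC_{kA}$, and replaces the set of roots by its preimage under the covering $x\mapsto x^k$ of $\C^\star$. So the theorem settles this case as well.

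\begin{Corollary}[{\cite[Corollary 2]{EL21}}]\label{cor:nonreduced}
If $A$ is reduced, then the image of $\mu^\star_{kA}$ is the pullback of $B_d^\star$ to $B_{kd}^\star$ under $x\mapsto x^k$.
\end{Corollary}

\begin{Remark}
The arXiv text of \cite{EL21} also identifies the image of $\mu_{kA}$ in $B_{kd}$ with the wreath product $\Z/k\Z\wr B_d$. We make no such claim. It cannot hold literally for $k\geqslant 2$, because $B_{kd}$ is torsion-free \cite{FaN}.
\end{Remark}

The same argument gives the second theorem of \cite{EL21}, in which the extreme coefficients are frozen. Put $\cC_A^1:=\cC_A\cap\{c_0=c_d=1\}$, and let $\ind:B_d^\star\rightarrow\Z$ be the winding number around $0$ of the product of the $d$ points.

\begin{Theorem}\label{thm:frozen}
If $A$ is reduced, then the image of $\pi_1(\cC_A^1)$ in $B_d^\star$ is $\ker(\ind)$, and its image in $B_d$ is all of $B_d$. In particular, every element of $B_d$ is the monodromy of a loop in $\cC_A$ that is contractible in $\C^A\setminus\{c_0c_d=0\}$.
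\end{Theorem}

The assertions about $B_d$ are \cite[Theorem 3]{EL21}. The description of the image in $B_d^\star$ can also be deduced from \cite[Theorem 1.3]{EL26}.

\subsection{Techniques and earlier work}
The group $B_d^\star$ is generated by a rotation $\tau$ and a half-twist $\sigma$. Binomials realise $\tau$, so the problem is to realise $\sigma$. This reduction is taken from \cite{EL21}, and so is the use of rotational symmetry in the proof of Theorem \ref{thm:frozen}.

In \cite{EL21}, the half-twist is first obtained for reduced trinomials, by degeneration to the phase-tropical line. A reduced support such as $\{0,2,3,6\}$ contains no reduced trinomial $\{0,p,d\}$, and these trinomials then yield only products of several half-twists. A single factor is extracted by a Euclidean algorithm in $B_d^\star$, which rests on a case analysis of braid diagrams. The more general result of \cite{EL26} is proved by related considerations on coamoebas. We know of no other proof.

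Here we realise $\sigma$ directly, by one loop that is defined in the same way for all reduced supports. The idea is to switch on all the intermediate monomials at once, with negative coefficients. The triangle inequality then shows that only one collision takes place (Lemma \ref{lem:collision}), and the sign of an imaginary part keeps the colliding pair apart from the other roots (Lemma \ref{lem:sector}). There is no degeneration, no reduction to trinomials, no generic choice of coefficients and no computation with braid relations. When $A$ has three elements, our loop is the algebraic counterpart of the tropical loop in \cite[Section 3.2]{EL21}.

Both lemmas adapt classical devices. The use of the equality case of the triangle inequality to detect $\gcd(A)=1$ is the usual aperiodicity argument for series with positive coefficients, see the Daffodil Lemma in \cite[Chapter IV]{FS}. Our singular polynomial is a sum of polynomials expressing the inequality of arithmetic and geometric means; such sums are studied in \cite{Re,FW}. The sector $|\arg x|\leqslant\pi/d$ is familiar from zero-free regions of polynomials with positive coefficients, see \cite{Me}, and from Obreschkoff's extension of Descartes' rule \cite{Ob}. No result from these sources is used below.

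\subsection{Organisation of the paper}
Section \ref{sec:settings} introduces $\tau$ and $\sigma$ and recalls why they generate. Section \ref{sec:pencil} contains the new argument, namely the construction of a loop with monodromy $\sigma$. The theorems are deduced in Section \ref{sec:proofs}. For $d=1$, they are clear: the group $B_1^\star=\Z$ is generated by the root of $x+e^{2i\pi s}$, $0\leqslant s\leqslant1$, while $\ker(\ind)$ and $B_1$ are trivial. We assume from now on that $d\geqslant2$.

\section{Settings}\label{sec:settings}

\subsection{The rotation and the half-twist}
Braids are based at the set $\Omega$ of roots of $1+x^d$, which are
\[ \omega_j:=e^{i\pi(2j-1)/d},\qquad j\in\Z/d\Z. \]
The \emph{rotation} $\tau\in B_d^\star$ is the class of the loop $e^{2i\pi s/d}\cdot\Omega$, $0\leqslant s\leqslant1$. The sector
\[ S:=\big\{x\in\C^\star \;\big|\; |\arg x|\leqslant\pi/d\big\} \]
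has $\omega_0$ and $\omega_1$ on its boundary and contains no other point of $\Omega$. The \emph{half-twist} $\sigma\in B_d^\star$ exchanges these two points inside $S$ along the paths
\begin{equation}\label{eq:sigma}
\exp\Big(\pm\frac{i\pi}{d}\,e^{i\pi s}\Big),\qquad 0\leqslant s\leqslant 1,
\end{equation}
and leaves the other points at rest.

The logarithm maps $S$ onto a strip. Hence $\pi_1\big(C(S,2)\big)\simeq B_2\simeq\Z$, the class of a loop of pairs $\{x,y\}$ being the winding number of $(\log x-\log y)^2$ around $0$. For the loop \eqref{eq:sigma}, this number is $1$.

Multiplying the loop $\sigma$ by $e^{2i\pi j/d}$ gives a half-twist $\sigma_j$ that exchanges $\omega_j$ and $\omega_{j+1}$. Performing this multiplication gradually shows that conjugation by $\tau$ permutes the $\sigma_j$ cyclically. In $B_d$, the elements $\sigma_1,\dots,\sigma_{d-1}$ become the half-twists along the consecutive arcs of the unit circle from $\omega_1$ to $\omega_d$, that is, Artin's generators of $B_d$ \cite{Ar}.

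\subsection{Generators}
The next fact is classical, see \cite[Theorem 1]{KP} for a full presentation of $B_d^\star$. For completeness, we include the usual general position argument, in the spirit of \cite{FoN}.

\begin{Lemma}\label{lem:generators}
The group $B_d^\star$ is generated by $\tau$ and $\sigma$.
\end{Lemma}

\begin{proof}
Let $X\subset C(\C^\star,d)$ be the open set of configurations whose points have distinct arguments. Move the moduli linearly to $1$ and the angles between consecutive points linearly to $2\pi/d$, keeping the sum of the arguments fixed. This is a deformation retraction of $X$ onto the circle traced by $\tau$. So $X$ is connected, and every loop in $X$ based at $\Omega$ represents a power of $\tau$.

Let $W$ be the real hypersurface of configurations in which exactly one pair of points shares an argument. It is connected, by rotation and a similar interpolation. The complement of $X\cup W$ has real codimension at least $2$. A generic loop therefore stays in $X$ except for finitely many transverse crossings of $W$. Since $X$ is connected, such a loop is homotopic to a product of loops with one crossing each.

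The loop defining $\sigma$ has exactly one crossing, at $s=1/2$. Given any other loop with one crossing, slide that crossing along $W$ until it agrees, up to direction, with the crossing of $\sigma$. The remaining parts of both loops lie in $X$, so the given loop represents $\tau^k\sigma^{\pm1}\tau^\ell$ for some $k,\ell\in\Z$.
\end{proof}

\section{A real pencil}\label{sec:pencil}

In this section, $A$ is reduced and all sums run over $a\in A\setminus\{0,d\}$. This set is non-empty because $d\geqslant2$. Consider
\[ f_t(x):=1+x^d-t\sum x^a \qquad\text{and}\qquad \varphi(x):=\frac{1+x^d}{\sum x^a}. \]
On $\R_{>0}$, the function $\varphi$ is positive and tends to $+\infty$ at both ends. It thus attains its minimum $m>0$ at some point $r>0$. Since $f_m=(\varphi-m)\sum x^a$, the point $r$ is a multiple root of $f_m$. Note that $0$ is never a root of $f_t$.

\subsection{Location of the roots}

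\begin{Lemma}\label{lem:collision}
If $0\leqslant t\leqslant m$ and $x\in\C$ is a multiple root of $f_t$, then $t=m$ and $x=r$.
\end{Lemma}

\begin{proof}
The equations $d\cdot f_t(x)-xf_t'(x)=0$ and $x^{1-d}f_t'(x)=0$ read
\[ t\sum (d-a)\,x^a=d \qquad\text{and}\qquad t\sum a\,x^{a-d}=d. \]
They also hold with $(m,r)$ in place of $(t,x)$. The exponents are positive in the first equation and negative in the second. By the triangle inequality, the first equation excludes $|x|<r$ and the second excludes $|x|>r$. So $|x|=r$, and
\[ d=t\sum(d-a)\re(x^a)\;\leqslant\; t\sum(d-a)\,r^a\;\leqslant\; m\sum(d-a)\,r^a=d. \]
Equality forces $t=m$ and $x^a=r^a$ for all $a\in A\setminus\{0,d\}$. From $f_m(x)=f_m(r)$, we get $x^d=r^d$ too. As $\gcd(A)=1$, we conclude that $x=r$.
\end{proof}

\begin{Lemma}\label{lem:sector}
For $t>0$, no root of $f_t$ lies on the boundary of $S$.
\end{Lemma}

\begin{proof}
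If $x=\rho e^{\pm i\pi/d}$ with $\rho>0$, then $1+x^d$ is real, so that
\[ \Ima f_t(x)=\mp\, t\sum\rho^a\sin(a\pi/d). \]
All the sines are positive because $0<a<d$.
\end{proof}

\subsection{Construction of the half-twist}
For small $\varepsilon>0$, let $\gamma$ be the loop in the $t$-plane that runs along the real axis from $0$ to $m-\varepsilon$, goes once counterclockwise around the circle $|t-m|=\varepsilon$, and returns to $0$ along the real axis.

\begin{Proposition}\label{prop:halftwist}
If $\varepsilon$ is small enough, the polynomials $f_t$, $t\in\gamma$, form a loop in $\cC_A^1$ whose braid monodromy is $\sigma$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:collision}, the roots of $f_t$ are simple for $0\leqslant t<m$. They form continuous paths $x_j(t)$ with $x_j(0)=\omega_j$, and these paths extend continuously to $t=m$. For $j\neq0,1$, the path $x_j$ starts outside $S$, so it stays outside $S$ on $[0,m]$ by Lemma \ref{lem:sector}. The multiple root $r$ of $f_m$ lies in $S$. Hence it is exactly a double root, and $x_0(m)=x_1(m)=r$. By Lemma \ref{lem:sector} again, the paths $x_0$ and $x_1$ stay in $S$ on $[0,m]$.

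Now let $t$ be complex with $|t-m|\leqslant\varepsilon$. The $d-2$ roots of $f_m$ outside $S$ are simple by Lemma \ref{lem:collision}. For small $\varepsilon$, they deform to $d-2$ simple roots of $f_t$ outside $S$. Since $\varphi-m$ vanishes to order exactly $2$ at $r$, we can write $\varphi=m+u^2$ for a holomorphic coordinate $u$ centred at $r$. The two remaining roots $x,y$ of $f_t$ are thus given by $u=\pm\sqrt{t-m}$. They lie in $S$, they are distinct for $t\neq m$, and
\begin{equation}\label{eq:local}
(\log x-\log y)^2=c\,(t-m)\big(1+O(t-m)\big),\qquad c\neq0,
\end{equation}
because $\log$ is also a local coordinate at $r$.

It follows that $f_t\in\cC_A^1$ along $\gamma$, and that the roots trace a loop in
\[ C(S,2)\times C(\C^\star\setminus S,\,d-2)\;\subset\; C(\C^\star,d). \]
The second component of this loop is null-homotopic, since the roots outside $S$ define a continuous map to $C(\C^\star\setminus S,\,d-2)$ on the whole contractible set $[0,m]\cup\{|t-m|\leqslant\varepsilon\}$. For the first component, the winding number of $(\log x-\log y)^2$ is $1$: the two passages along the real axis cancel, and the circle contributes $1$ by \eqref{eq:local}. So the first component is homotopic to \eqref{eq:sigma}, and the braid is $\sigma$.
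\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:frozen}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The loop $e^{2i\pi s}+x^d$, $0\leqslant s\leqslant 1$, lies in $\cC_A$ and has monodromy $\tau$. The loop of Proposition \ref{prop:halftwist} has monodromy $\sigma$. These two braids generate $B_d^\star$ by Lemma \ref{lem:generators}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frozen}]
Let $G$ be the image of $\pi_1(\cC_A^1)$ in $B_d^\star$, and let $N$ be the subgroup generated by the $\sigma_j$. The substitution $p(x)\mapsto p(e^{-2i\pi j/d}x)$ preserves $\cC_A^1$, fixes the base point and multiplies the roots by $e^{2i\pi j/d}$. Applied to the loop of Proposition \ref{prop:halftwist}, it shows that $\sigma_j\in G$. Moreover, the product of the roots is constant on $\cC_A^1$. Hence
\[ N\subset G\subset\ker(\ind). \]
Since $\tau$ normalises $N$, Lemma \ref{lem:generators} shows that every braid has the form $\nu\tau^k$ with $\nu\in N$. As $\ind(\nu\tau^k)=k$, the three groups above coincide.

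The image of $N$ in $B_d$ contains Artin's generators, so it is all of $B_d$. Finally, any loop in $\cC_A^1$ contracts in the affine space $\{c_0=c_d=1\}$, which lies in $\C^A\setminus\{c_0c_d=0\}$.
\end{proof}

\begin{Remark}
Section \ref{sec:pencil} applies verbatim when $\sum x^a$ is replaced by $g=\sum g_ax^a$ with all $g_a>0$. The two loops in the proof of Theorem \ref{thm:main} then lie in the linear span of $1$, $g$ and $x^d$. For every such $g$, this three-dimensional subspace of $\C^A$ therefore already realises all of $B_d^\star$.
\end{Remark}

\begin{thebibliography}{FoN62}

\bibitem[Art47]{Ar}
E.~Artin.
\newblock Theory of braids.
\newblock {\em Ann. of Math. (2)}, 48:101--126, 1947.

\bibitem[DL81]{DL}
I.~Dolgachev and A.~Libgober.
\newblock On the fundamental group of the complement to a discriminant variety.
\newblock In {\em Algebraic geometry (Chicago, 1980)}, Lecture Notes in Math. 862, pages 1--25. Springer, 1981.

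\bibitem[EL21]{EL21}
A.~Esterov and L.~Lang.
\newblock Braid monodromy of univariate fewnomials.
\newblock {\em Geom. Topol.}, 25:3053--3077, 2021. Numbering as in arXiv:2001.01634.

\bibitem[EL26]{EL26}
A.~Esterov and L.~Lang.
\newblock Permuting the roots of univariate polynomials whose coefficients depend on parameters.
\newblock {\em J. Eur. Math. Soc.}, 28:3713--3754, 2026. Numbering as in arXiv:2204.14235.

\bibitem[FaN62]{FaN}
E.~Fadell and L.~Neuwirth.
\newblock Configuration spaces.
\newblock {\em Math. Scand.}, 10:111--118, 1962.

\bibitem[FS09]{FS}
P.~Flajolet and R.~Sedgewick.
\newblock {\em Analytic combinatorics}.
\newblock Cambridge University Press, 2009.

\bibitem[FW19]{FW}
J.~Forsg{\aa}rd and T.~de~Wolff.
\newblock The algebraic boundary of the sonc cone.
\newblock arXiv:1905.04776, 2019.

\bibitem[FoN62]{FoN}
R.~Fox and L.~Neuwirth.
\newblock The braid groups.
\newblock {\em Math. Scand.}, 10:119--126, 1962.

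\bibitem[KP02]{KP}
R.~P. Kent~IV and D.~Peifer.
\newblock A geometric and algebraic description of annular braid groups.
\newblock {\em Internat. J. Algebra Comput.}, 12:85--97, 2002.

\bibitem[Lib90]{Lib}
A.~Libgober.
\newblock On topological complexity of solving polynomial equations of special type.
\newblock In {\em Transactions of the Seventh Army Conference on Applied Mathematics and Computing}, ARO Rep. 90, pages 475--478, 1990.

\bibitem[Mel25]{Me}
A.~Melman.
\newblock Zero-free regions for lacunary polynomials with positive coefficients.
\newblock {\em Elem. Math.}, 80:45--58, 2025.

\bibitem[Obr63]{Ob}
N.~Obreschkoff.
\newblock {\em Verteilung und Berechnung der Nullstellen reeller Polynome}.
\newblock VEB Deutscher Verlag der Wissenschaften, Berlin, 1963.

\bibitem[Rez89]{Re}
B.~Reznick.
\newblock Forms derived from the arithmetic-geometric inequality.
\newblock {\em Math. Ann.}, 283:431--464, 1989.

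\end{thebibliography}

\end{document}
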